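\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\AL}{\mathcal{AL}}
\newcommand{\SPAR}{\textsc{Spar}}
\newcommand{\SABRE}{\textsc{Sabre}}
\DeclareMathOperator{\sign}{sign}

\title{A short proof of minimax optimal seriation in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Issartel, Giraud and Verzelen proved that the hidden order of a noisy
average-Lipschitz Robinson matrix can be recovered in cubic time with maximum
error $40(\sigma/\alpha)\sqrt{\log(n)/n}$, which is the minimax rate. We give a
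short proof by means of a simpler estimator. It sorts the items by their distance
to a peripheral vertex of a graph, and then applies one sign test to each nearby
pair. It uses neither sample splitting nor the noise level, and the constant $40$
becomes $7$. A separate appendix derives the original bound for the original
algorithm.
\end{abstract}

\section{Introduction}

In a seriation problem, $n$ items lie along a line in an unknown order, which has
to be inferred from their pairwise similarities. The question goes back to the
dating of archaeological deposits~\cite{Rob}, and a close relative occurs in the
reordering of sparse matrices~\cite{CM}.

In the statistical version, the data form a symmetric matrix $A$. Once its rows
and columns are put in the hidden order $\pi$, its mean is a Robinson matrix:
the entries decrease with the distance to the diagonal. An estimator is judged by
its worst misplacement, $\max_i|\hat\pi_i-\pi_i|/n$. Giraud, Issartel and
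Verzelen~\cite{GIV} showed that $\sqrt{\log(n)/n}$ is the optimal rate for
bi-Lipschitz matrices, using an exhaustive search. Issartel, Giraud and
Verzelen~\cite[Theorem~4.1]{IGV} then reached this rate in time $O(n^3)$, over the
larger class of average-Lipschitz matrices, with an algorithm called \SABRE.
Their theorem is the subject of this paper.

\paragraph{Difficulties in the existing proof.}
Three tasks account for the length of the argument in~\cite{IGV}. First, Euclidean
distances between rows are estimated, which requires a nearest-neighbor correction
for the unknown noise variances. Second, a coarse order is assembled from the
components of $n$ different graphs, whose orientations must be made to agree.
Third, the tests that refine this order reuse the data that produced it. This
dependence is handled by a random tripartition, after which the distance estimates
and the separation of the rows must be established again on each part.

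\subsection{Contributions}

We prove the theorem with an estimator, \SPAR{} (Seriation by Paths and Anchored
Refinement), that needs none of these three constructions.

\begin{itemize}
\item \textbf{Coarse order from one graph.} We threshold a crude dissimilarity and
sort the items by graph distance to one end of a diameter. The analysis consists
of triangle inequalities.

\item \textbf{Refinement without splitting.} Each nearby pair is compared through
a signed sum of the difference of its two rows. The signs are designed so that
they depend on the coarse order only through the identity of four items. A union
bound over these items disposes of the dependence.

\item \textbf{The same guarantee.} The model, the matrix class, the probability
$1-n^{-2}$ and the running time are those of~\cite{IGV}. The constant is smaller,
and the estimator is deterministic and has no input other than $A$.
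\end{itemize}

The bound of~\cite{IGV} is worded as a statement about \SABRE. To cover that
wording as well, we also give a condensed proof for \SABRE{} itself. Neither proof
uses a result of~\cite{IGV}.

\subsection{Related literature}

\paragraph{Seriation.}
Without noise, a spectral method recovers the order~\cite{ABH}. With noise, it is
customary to compute a coarse order and then refine it~\cite{JS,GIV,IGV,JLS}; these
works separate the two steps by splitting the data. Janssen and Smith~\cite{JS}
start, as we do, from a graph built from $A^2$. Berenfeld, Carpentier and
Verzelen~\cite{BCV} order Toeplitz and latent position matrices by deleting balls
from a neighborhood graph. Recent work treats faster rates for graphons with sharp
boundaries~\cite{JLS} and adaptive sampling~\cite{CI}. We know of no other proof of
the theorem of~\cite{IGV}.

\paragraph{Borrowed ideas.}
From~\cite{IGV} we keep the three-stage plan, the comparison of two items by
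partial row sums, and the passage from comparisons to positions. The device of
identifying a data-dependent test with a member of a small family that is
independent of the tested rows is also theirs~\cite[Appendix~F]{IGV}. Our
dissimilarity is that of Zhang, Levina and Zhu~\cite{ZLZ}; \SABRE{} uses it to
select nearest neighbors. Path lengths in a neighborhood graph are the basis of
Isomap~\cite{TSL} and have been used to estimate latent distances~\cite{ACPV}.
Sorting by distance to a peripheral vertex is a classical heuristic for bandwidth
reduction~\cite{CM,GPS}. Our contribution is the analysis of this sorting under
the present assumptions, and the anchored test.

\subsection{Organization and notation}

Section~\ref{sec:setting} sets out the model and Section~\ref{sec:algo} the
estimator. The results are stated in Section~\ref{sec:results} and discussed in
Section~\ref{sec:discussion}. Section~\ref{sec:proof} reduces the main theorem to
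three propositions, proved in Appendices~\ref{app:dist}--\ref{app:refine}.
Appendix~\ref{app:sabre} concerns \SABRE{} and is not needed for the rest.

\paragraph{Notation.}
We write $[n]=\{1,\dots,n\}$, and $\wedge$, $\vee$ for minimum and maximum. Row $u$
of a matrix $F$ is $F_u$. The Euclidean norm is $\|\cdot\|$ and the $\ell_1$ norm
is $\|\cdot\|_1$. The symbols $O(\cdot)$ and $o(\cdot)$, and the phrase ``for large
$n$'', are uniform over everything except the parameters
$(\alpha,\beta,r,r',\sigma)$.

\section{Statistical setting and structural assumptions}\label{sec:setting}

\subsection{Model and loss}

A symmetric matrix $F\in[0,1]^{n\times n}$ is \emph{Robinson} if, for all $i<j$,
\begin{equation}\label{eq:rob}
F_{ik}\ge F_{jk}\quad\text{when }k\le i,
\qquad
F_{ik}\le F_{jk}\quad\text{when }k\ge j .
\end{equation}
These inequalities are strict in~\cite{IGV}, but we do not need this. The
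observation is
\[
A_{ij}=F_{\pi_i\pi_j}+\sigma E_{ij},\qquad i,j\in[n],
\]
where the Robinson matrix $F$ and the permutation $\pi$ are unknown. The matrix $E$
is symmetric, and its entries $(E_{ij})_{i\le j}$ are independent and centered,
with $\E e^{xE_{ij}}\le e^{x^2/2}$ for all real $x$. Their variances may differ.
Since an order cannot be told from its reverse, the loss is
\[
L_{\max}(\hat\pi,\pi)=\frac1n\Big(\max_i|\hat\pi_i-\pi_i|\ \wedge\
\max_i|\hat\pi_i-(n+1-\pi_i)|\Big).
\]

\subsection{Structural assumptions}

\begin{definition}[{\cite[Definition~2.2]{IGV}}]\label{def:AL}
Let $\alpha,\beta,r,r'>0$. A Robinson matrix $F$ is \emph{average-Lipschitz},
written $F\in\AL(\alpha,\beta,r,r')$, if the following holds for all $i<j$. When
$j-i\le rn$, we have $\|F_i-F_j\|\le\beta(j-i)/\sqrt n$ and
\begin{equation}\label{eq:sep}
\sum_{k<i-n/32}(F_{ik}-F_{jk})\ \vee\sum_{k>j+n/32}(F_{jk}-F_{ik})
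\ \ge\ \alpha(j-i).
\end{equation}
When $j-i>rn$, we have $\|F_i-F_j\|>r'\sqrt n$.
\end{definition}

The analysis of \SPAR{} uses this definition only through the next lemma.

\begin{lem}\label{lem:reg}
Let $F\in\AL(\alpha,\beta,r,r')$, $n\ge1/r$ and $\gamma=\alpha\wedge r'$. Then
\begin{align}
\|F_u-F_v\|_1&\ge\alpha|u-v| &&\text{whenever }|u-v|\le rn,\label{eq:l1}\\
\gamma|u-v|\le\sqrt n\,\|F_u-F_v\|&\le\beta|u-v| &&\text{for all }u,v.\label{eq:l2}
\end{align}
\end{lem}

\begin{proof}
Each sum in~\eqref{eq:sep} is at most $\|F_i-F_j\|_1$, which gives~\eqref{eq:l1}.
The upper bound in~\eqref{eq:l2} follows by adding the bounds for consecutive rows.
The lower bound follows from~\eqref{eq:l1} and Cauchy--Schwarz if $|u-v|\le rn$,
and from $r'n\ge r'|u-v|$ otherwise.
\end{proof}

\section{The SPAR algorithm}\label{sec:algo}

The algorithm uses two scales,
\[
\tau=n^{0.6}\qquad\text{and}\qquad m=\lceil n^{0.96}\rceil .
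\]
Ties are broken arbitrarily. If $n<m+3$, or if the graph below is disconnected, any
ordering is returned.

\subsection{Distance estimation}

Let $\Gamma=A^2$. Join two distinct items $u,v$ by an edge when
\[
\hat d(u,v):=\max_{k\notin\{u,v\}}|\Gamma_{uk}-\Gamma_{vk}|\ \le\ \tau .
\]
Give each edge the length $\tau$, and let $h$ be the shortest-path distance.

\subsection{First seriation}

Choose a pair $(s,t)$ that maximizes $h(s,t)$. List the items by increasing value of
$h(s,\cdot)$, and let $\tilde\pi_u$ be the rank of $u$ in this list.

\subsection{Refined seriation}

Consider each pair $i,j$ with $\tilde\pi_i<\tilde\pi_j$. If
$\tilde\pi_j-\tilde\pi_i>m$, declare that $i$ comes before $j$. Otherwise, delete
$i$ and $j$ from the list, and call the remaining list $z_1,\dots,z_{n-2}$. Put
$p=\tilde\pi_i\wedge(n-2-m)$. The \emph{window} is $z_p,\dots,z_{p+m}$, and its first
two and last two items are the \emph{anchors}
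\[
(a,a',b',b)=(z_p,\ z_{p+1},\ z_{p+m-1},\ z_{p+m}).
\]
For $k=z_q$, define
\begin{equation}\label{eq:psi}
\psi_k=\sum_{l\notin\{i,j\}}(2A_{kl}-A_{a'l}-A_{b'l})(A_{al}-A_{bl}),
\qquad
w_k=\begin{cases}
+1 & \text{if } q\le p,\\
\sign\psi_k & \text{if } p<q<p+m,\\
-1 & \text{if } q\ge p+m.
\end{cases}
\end{equation}
Declare $i$ before $j$ if
\[
T=\sum_{k\notin\{i,j\}}w_k\,(A_{ik}-A_{jk})
\]
is positive, and $j$ before $i$ otherwise. The output is
\[
\hat\pi_u=1+\#\{v: v\text{ is declared before }u\},\qquad u\in[n].
\]

\paragraph{Intuition.}
By~\eqref{eq:rob}, the ideal weights are $+1$ to the left of the pair and $-1$ to
its right. The first seriation finds these two sides except in a narrow band, but
its mistakes in that band may be correlated with the noise in rows $i$ and $j$. We
therefore let a second rule choose the signs in the window. The statistic $\psi_k$
ignores rows $i$ and $j$, and asks whether the mean of row $k$ is closer to that of
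row $a$ or of row $b$. (The copies $a',b'$ avoid the biased diagonal of $\Gamma$.)
Near each end of the window, this rule returns the sign already used beyond that
end. Hence it does not matter on which side of the end the first seriation has put
an item.

\paragraph{Computational cost.}
The matrices $\Gamma$, $\hat d$ and $h$ take $O(n^3)$ operations. Each $\psi_k$ is a
combination of six entries of $\Gamma$, minus the terms $l=i$ and $l=j$. A pair
therefore costs $O(n)$, and the total is $O(n^3)$.

\section{Minimax optimal rates}\label{sec:results}

\subsection{Upper bounds}

\begin{thm}\label{thm:main}
For all $\alpha,\beta,r,r',\sigma>0$ there is a constant $C$, depending only on
these parameters, with the following property. If $n\ge C$,
$F\in\AL(\alpha,\beta,r,r')$ and $\pi$ is any permutation of $[n]$, then the output
of \SPAR{} satisfies
\[
L_{\max}(\hat\pi,\pi)\ \le\ 7\,\frac{\sigma}{\alpha}\sqrt{\frac{\log n}{n}}
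\]
with probability at least $1-n^{-2}$.
\end{thm}

As in~\cite{IGV}, the vector $\hat\pi$ may contain ties. Sorting it gives a
permutation and at most doubles the bound, by Lemma~\ref{lem:count} below. The next
statement is the theorem of~\cite{IGV} in its original wording.

\begin{thm}\label{thm:sabre}
Theorem~\ref{thm:main} holds, with $40$ in place of $7$, for \SABRE{} run with the
noise bound $\sigma$ and the thresholds $\delta_q=n^{3/4}(\log n)^q$, $q=1,\dots,4$.
\end{thm}

\subsection{Optimality}

For Gaussian noise and the single matrix $F_{ij}=1-\alpha|i-j|/n$, no estimator
improves on the order $(\sigma/\alpha)\sqrt{\log(n)/n}$ uniformly in
$\pi$~\cite[Theorem~4.3]{IGV}. We quote this lower bound only for context.

\section{Discussion}\label{sec:discussion}

\subsection{Discussion of assumptions}

Theorem~\ref{thm:main} holds for every Robinson matrix that
satisfies~\eqref{eq:l1} and~\eqref{eq:l2}. In particular, the trimming of $n/32$
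columns in~\eqref{eq:sep} is unnecessary. By Cauchy--Schwarz, any $o(n)$ columns
carry a negligible part of $\|F_i-F_j\|_1$ for a nearby pair. For the same reason,
the first two stages can afford to be crude, and their accuracy affects only $C$.

\subsection{Limitations}

We have not optimized the exponents in $\tau$ and $m$. The resulting constant $C$
is very large, and we make no claim about practical performance. We do not treat
the two extensions given in~\cite{IGV}, to approximate permutations and to
thresholds tuned to parameters that vary with $n$.

\section{Proof outline}\label{sec:proof}

From now on we name each item by its true position. Thus $\pi$ is the identity and
$A=F+\sigma E$. We put $G=F^2$, so that $G_{uv}=\langle F_u,F_v\rangle$, and we take
$n$ large throughout.

\subsection{Distance estimation}

Let $\Omega_1$ be the event that
\[
\Big|\sum_{l\notin J}A_{ul}A_{vl}-G_{uv}\Big|\le\frac\tau5
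\qquad\text{for all }u\ne v\text{ and all }J\subset[n]\text{ with }|J|\le2 .
\]

\begin{prop}\label{prop:dist}
We have $\P(\Omega_1^c)\le n^{-3}$. On $\Omega_1$, the graph is connected and, for
all $u,v$,
\begin{equation}\label{eq:h}
\frac{\gamma^2(u-v)^2}{3n}\ \le\ h(u,v)\ \le\ 3\beta|u-v|+\tau .
\end{equation}
\end{prop}

\subsection{First seriation step}

The two bounds in~\eqref{eq:h} have different orders, but they suffice for a coarse
ordering.

\begin{prop}\label{prop:first}
There is a deterministic $\rho=O(n^{0.9})$ such that, if~\eqref{eq:h} holds and
$s<t$, then $|\tilde\pi_u-u|\le\rho$ for all $u$.
\end{prop}

\subsection{Refined seriation step}

\begin{prop}\label{prop:refine}
There is an event $\Omega_2$, with $\P(\Omega_2^c)\le2n^{-3}$, that is unchanged
when the positions are numbered in reverse and has the following property. On
$\Omega_1\cap\Omega_2$, if $|\tilde\pi_u-u|\le\rho$ for all $u$, then every pair
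with $|i-j|>7(\sigma/\alpha)\sqrt{n\log n}$ is declared in the correct order.
\end{prop}

\subsection{From comparisons to positions}

\begin{lem}\label{lem:count}
Suppose that each pair of items is either declared in some order or left undecided,
and that all pairs with $|u-v|>\Delta$ are declared correctly. Then the score
\[
1+\#\{v:v\text{ is declared before }u\}
+\tfrac12\#\{v\ne u:\{u,v\}\text{ is undecided}\}
\]
is within $\Delta$ of $u$.
\end{lem}

\begin{proof}
Each $v<u-\Delta$ contributes $1$, each $v>u+\Delta$ contributes $0$, and every
other $v\ne u$ contributes between $0$ and $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Work on $\Omega_1\cap\Omega_2$, which has probability at least
$1-3n^{-3}\ge1-n^{-2}$. Numbering the positions in reverse preserves this event,
the assumptions on $F$ and the loss. We may therefore suppose that $s<t$. Apply
Propositions~\ref{prop:dist}, \ref{prop:first} and~\ref{prop:refine} in turn, and
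then Lemma~\ref{lem:count} with $\Delta=7(\sigma/\alpha)\sqrt{n\log n}$.
\end{proof}

\appendix

\section{Distance estimation}\label{app:dist}

We use Bernstein's inequality in the following form~\cite[Theorem~2.8.1]{Ver}. A sum
$X$ of at most $n$ independent centered variables, each of sub-exponential norm at
most $K$, satisfies
\[
\P(|X|\ge x)\le2\exp\Big(-c\Big(\frac{x^2}{nK^2}\wedge\frac xK\Big)\Big),
\]
where $c>0$ is a numerical constant.

\begin{proof}[Proof of Proposition~\ref{prop:dist}]
\emph{Concentration.} Fix $u\ne v$ and $S\subset[n]$. Each $A_{ul}A_{vl}$ is a
product of two independent sub-Gaussian variables. It has mean $F_{ul}F_{vl}$ and
sub-exponential norm $O(1)$. The only entry shared by two of these products is
$A_{uv}$, which occurs for $l=u$ and $l=v$. After merging these two terms, we have
independent summands. Hence, for some $c_\sigma>0$ and all $0<x\le n$,
\begin{equation}\label{eq:bern}
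\P\Big(\Big|\sum_{l\in S}(A_{ul}A_{vl}-F_{ul}F_{vl})\Big|\ge x\Big)
\le2e^{-c_\sigma x^2/n}.
\end{equation}
Take $S=[n]\setminus J$ and $x=\tau/5-2$. The terms $l\in J$ contribute at most $2$
to $G_{uv}$, and there are at most $n^4$ choices of $(u,v,J)$. Since
$\tau^2/n=n^{0.2}$, we get $\P(\Omega_1^c)\le n^{-3}$.

\emph{The population distance.} Since $\|F_k\|\le\sqrt n$, Cauchy--Schwarz
and~\eqref{eq:l2} give
\begin{equation}\label{eq:lip}
|G_{uv}-G_{u'v'}|\le\beta\,(|u-u'|+|v-v'|).
\end{equation}
Let $d(u,v)=\max_{k\in[n]}|G_{uk}-G_{vk}|$, which obeys the triangle inequality. We
have $\|F_u-F_v\|^2=(G_{uu}-G_{vu})-(G_{uv}-G_{vv})\le2d(u,v)$. Therefore
\begin{equation}\label{eq:d}
\frac{\gamma^2(u-v)^2}{2n}\le d(u,v)\le\beta|u-v| .
\end{equation}
Every index is within $2$ of an index outside $\{u,v\}$. By~\eqref{eq:lip}, omitting
$k=u$ and $k=v$ from the maximum lowers $d(u,v)$ by at most $4\beta$. On $\Omega_1$
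we thus have $|\hat d-d|\le2\tau/5+4\beta\le\tau/2$.

\emph{The graph.} Every edge has $d\le3\tau/2$. Summing along a shortest path gives
$d\le3h/2$, and the lower bound in~\eqref{eq:h} follows from~\eqref{eq:d}.
Conversely, two items with $|u-v|\le\tau/(2\beta)$ have $d\le\tau/2$ and are joined.
Walking from $u$ to $v$ in steps of $\lfloor\tau/(2\beta)\rfloor\ge\tau/(3\beta)$
gives connectedness and the upper bound.
\end{proof}

\section{First seriation}\label{app:first}

\begin{proof}[Proof of Proposition~\ref{prop:first}]
By the lower bound in~\eqref{eq:h}, the endpoints of an edge differ by at most
$\lambda=\sqrt{3n\tau}/\gamma$. Put $\eta=3\beta\lambda+\tau=O(n^{0.8})$.

Let $u\le v$, and let $x$ be the first vertex with $x\ge u$ on a shortest path from
$1$ to $v$. Then $x-u\le\lambda$, so $h(x,u)\le\eta$ by the upper bound
in~\eqref{eq:h}. Consequently
\begin{equation}\label{eq:add}
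h(1,v)=h(1,x)+h(x,v)\ \ge\ h(1,u)+h(u,v)-2\eta .
\end{equation}
Apply this to $s<t$. Since $h(1,t)\le h(s,t)$ by maximality, we obtain
$h(1,s)\le2\eta$. So $h(s,\cdot)$ and $h(1,\cdot)$ differ by at most $2\eta$
everywhere. For $u<v$, inequalities~\eqref{eq:add} and~\eqref{eq:h} now give
\[
h(s,v)-h(s,u)\ \ge\ h(u,v)-6\eta\ \ge\ \frac{\gamma^2(v-u)^2}{3n}-6\eta .
\]
This is positive when $v-u>\rho:=\sqrt{18n\eta}/\gamma=O(n^{0.9})$. The list orders
all such pairs correctly, and Lemma~\ref{lem:count} applies.
\end{proof}

\section{Refined seriation}\label{app:refine}

\begin{proof}[Proof of Proposition~\ref{prop:refine}]
\emph{A family of reference weights.} Fix any six distinct items $(i,j,a,a',b',b)$,
and define $\psi_k$ by~\eqref{eq:psi} for $k\notin\{i,j\}$. If $k$ lies strictly
between $a$ and $b$ in the true order, set $w_k^*=\sign\psi_k$. Otherwise set
$w_k^*=+1$ if $k$ is nearer to $a$, and $w_k^*=-1$ if it is nearer to $b$.

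These weights involve no entry in the rows or columns $i,j$. Conditionally on the
weights, the sum
\[
N=\sum_{k\notin\{i,j\}}w_k^*(E_{ik}-E_{jk})
\]
is therefore sub-Gaussian with variance proxy $2n$, and
\[
\P\big(|N|>6\sqrt{n\log n}\big)\le2\exp\Big(-\frac{36\,n\log n}{4n}\Big)=2n^{-9}.
\]
Let $\Omega_2$ be the event that $|N|\le6\sqrt{n\log n}$ for all choices of the six
items. Then $\P(\Omega_2^c)\le2n^{-3}$, and $\Omega_2$ does not depend on the
direction of the numbering.

Now assume that $\Omega_1\cap\Omega_2$ holds and that $|\tilde\pi_u-u|\le\rho$ for
all $u$. A pair whose ranks differ by more than $m$ is declared correctly, because
$m>2\rho$. Take any other pair $i,j$, with the anchors chosen by the algorithm. Put
$\kappa=\rho+2=o(m)$. Then $|z_q-q|\le\kappa$ for all $q$. In particular,
\[
b-a\ge m-2\kappa\ge m/2,\qquad |a'-a|\vee|b'-b|\le2\kappa+1 .
\]

\emph{The algorithm uses the reference weights.} For $k\notin\{i,j,a,b\}$, expanding
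$\psi_k$ gives six inner products of distinct rows. Use $\Omega_1$ on each, and then
use~\eqref{eq:lip} to replace $a',b'$ by $a,b$:
\[
\psi_k=2(G_{ka}-G_{kb})-(G_{aa}-G_{ab})-(G_{ba}-G_{bb})+O(n^{0.9}).
\]
One more application of~\eqref{eq:lip} gives
\[
\psi_k=\begin{cases}
+\|F_a-F_b\|^2+O(n^{0.9}) & \text{if }|k-a|\le2\kappa,\\
-\|F_a-F_b\|^2+O(n^{0.9}) & \text{if }|k-b|\le2\kappa.
\end{cases}
\]
By~\eqref{eq:l2}, $\|F_a-F_b\|^2\ge\gamma^2m^2/(4n)\ge\gamma^2n^{0.92}/4$. So
$\psi_k>0$ in the first case and $\psi_k<0$ in the second.

We claim that $w_k=w_k^*$ for every $k=z_q$. This is clear for $k\in\{a,b\}$. For the
other items there are three cases.
\begin{itemize}
\item If $k$ is farther than $2\kappa$ from both $a$ and $b$, then $k-a$ has the sign
of $q-p$, and $k-b$ has the sign of $q-(p+m)$. The two definitions coincide.
\item If $|k-a|\le2\kappa$, then $k<b$ and $q\le p+4\kappa<p+m$. Each of $w_k,w_k^*$
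is either $+1$ or $\sign\psi_k$, and $\sign\psi_k=+1$.
\item If $|k-b|\le2\kappa$, both weights equal $-1$ in the same way.
\end{itemize}

\emph{The signal.} Suppose that $i<j$; exchanging $i$ and $j$ in $T$ only changes its
sign. Put $g=F_i-F_j$, and let $I$ be the smallest interval of integers containing
$i,j,a,b$. Both $\tilde\pi_i$ and $\tilde\pi_j$ lie in $[p,p+m+2]$, so
$|I|\le m+2\kappa+3\le2m\le rn$. To the left of $I$ we have $w_k^*=1$ and $g_k\ge0$
by~\eqref{eq:rob}. To the right of $I$ we have $w_k^*=-1$ and $g_k\le0$. By
Lemma~\ref{lem:reg} and Cauchy--Schwarz,
\[
\sum_{k\notin\{i,j\}}w_k^*g_k
\ \ge\ \|g\|_1-2\sum_{k\in I}|g_k|
\ \ge\ \Big(\alpha-2\beta\sqrt{2m/n}\Big)(j-i)
\ \ge\ \frac67\,\alpha(j-i).
\]
Since $w=w^*$, it follows that
\[
T\ \ge\ \frac67\,\alpha(j-i)-6\sigma\sqrt{n\log n}.
\]
This is positive when $j-i>7(\sigma/\alpha)\sqrt{n\log n}$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

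\section{The bound for SABRE}\label{app:sabre}

The proof of Theorem~\ref{thm:sabre} follows the route of~\cite{IGV}, which the
algorithm largely dictates. It is shortened by the global bounds of
Lemma~\ref{lem:reg} and by using a single inequality for all the sampling estimates.

\subsection{The algorithm}

We restate the procedure of~\cite[Appendix~B]{IGV}.

\paragraph{Distances.}
For $S\subset[n]$ and $u,v\in S$, put $\Gamma^S_{uv}=\sum_{l\in S}A_{ul}A_{vl}$. Let
$u^\circ$ minimize $\max_{k\in S\setminus\{u,v\}}|\Gamma^S_{uk}-\Gamma^S_{vk}|$ over
$v\in S\setminus\{u\}$. Set $D^S_{uu}=0$ and, for $u\ne v$,
\[
D^S_{uv}=\big[n\,(\Gamma^S_{uu^\circ}+\Gamma^S_{vv^\circ}-2\Gamma^S_{uv})\big]_+^{1/2}.
\]
The positive part settles a case left unspecified in~\cite{IGV}. Write $D=D^{[n]}$.

\paragraph{Bisections.}
For each $i$, join $k,l\ne i$ when $D_{kl}\le\delta_1$ and
$D_{ik}\vee D_{il}\ge\delta_2$. (The main text of~\cite{IGV} has $\wedge$ here; the
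proof covers both versions.) Keep the components that contain some $k$ with
$D_{ik}\ge\delta_3$. Let $B_i$ and $B_i'$ be the largest and second largest of them,
taken to be empty if absent.

Choose $c$ maximizing $|B_c'|$ and set $(L_c,R_c)=(B_c,B_c')$. For $i\ne c$, set
$(L_i,R_i)=(B_i',B_i)$ in two cases: if $B_i'=\emptyset$ and $i\in L_c$; or if
$B_i'\ne\emptyset$ and one of $B_i\cap L_c$, $B_i'\cap R_c$ is empty. Otherwise set
$(L_i,R_i)=(B_i,B_i')$. Declare $i$ before $j$ if $i\in L_j$ or $j\in R_i$.

\paragraph{Re-evaluation.}
Split $[n]$ uniformly at random into three parts whose sizes differ by at most one.
For an undecided pair $i,j$, choose a part $S$ containing neither item, and $p\in S$
minimizing $D_{ip}$. Among the $k\in S$ with $D^S_{pk}\ge\delta_4$, let $L$ consist of
those that the bisections placed before both $i$ and $j$, and $R$ of those placed
after both. Put
\[
T_L=\sum_{k\in L}(A_{ik}-A_{jk}),\qquad T_R=\sum_{k\in R}(A_{jk}-A_{ik}).
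\]
The first of $T_L,T_R$ whose absolute value is at least $5\sigma\sqrt{n\log n}$
decides the pair: $i$ comes first if it is positive, and $j$ if it is negative. If
there is none, the pair stays undecided. The output is the score of
Lemma~\ref{lem:count}.

\subsection{Proof of Theorem~\ref{thm:sabre}}

\paragraph{Distances.}
Let $S$ be one of the parts and $\theta=|S|/n\ge0.3$. Then $S$ is distributed as a
Bernoulli$(\theta)$ sample conditioned on having its most likely size, an event of
probability at least $1/(n+1)$. Hoeffding's inequality therefore gives, for any fixed
$x\in\mathbb R^n$,
\[
\P\Big(\Big|\sum_{k\in S}x_k-\theta\sum_{k\in[n]}x_k\Big|>\|x\|\log n\Big)
\le2(n+1)e^{-2\log^2n}.
\]
Apply this to the indicators of intervals, to the vectors $(F_{ul}F_{vl})_l$, and to
the restrictions of $F_i-F_j$ to intervals. Apply also~\eqref{eq:bern}, conditionally
on $S$, at the level $\sqrt n\log n$. With probability at least $1-n^{-3}$, the
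following then holds for each part, and for $S=[n]$ with $\theta=1$:
\begin{itemize}
\item[(a)] any $\lceil\sqrt n\rceil$ consecutive items include three elements of $S$;
\item[(b)] $\Gamma^S_{uv}=\theta G_{uv}+O(\sqrt n\log n)$ for distinct $u,v\in S$;
\item[(c)] $\sum_{k\in S\cap I}(F_{ik}-F_{jk})=\theta\sum_{k\in I}(F_{ik}-F_{jk})+o(|i-j|)$
for all $i,j$ and all intervals $I$.
\end{itemize}
By (a), (b) and~\eqref{eq:lip}, the criterion minimized by $u^\circ$ equals
$\theta d(u,v)+O(\sqrt n\log n)$. By (a) and~\eqref{eq:d}, some $v\in S\setminus\{u\}$
has $d(u,v)=O(\sqrt n)$. Hence
$|G_{uu}-G_{uu^\circ}|\le d(u,u^\circ)=O(\sqrt n\log n)$, and (b) yields
\[
(D^S_{uv})^2=\theta n\|F_u-F_v\|^2+O(n^{3/2}\log n).
\]
The error term is $o(\delta_1^2)$. By~\eqref{eq:l2}, there is a constant $K\ge1$ such
that, for all $\delta\ge\delta_1$,
\begin{equation}\label{eq:K}
|u-v|\le\delta/K\ \Longrightarrow\ D^S_{uv}<\delta,
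\qquad
|u-v|\ge K\delta\ \Longrightarrow\ D^S_{uv}>\delta .
\end{equation}
Below we use~\eqref{eq:K} together with $\delta_q=o(\delta_{q+1})$ and $\delta_4=o(n)$.

\paragraph{Bisections.}
Fix $i$. An edge spans less than $K\delta_1$ and has an endpoint farther than
$\delta_2/K$ from $i$, so no edge crosses $i$. Each of the tails
$\{k\le i-K\delta_2\}$ and $\{k\ge i+K\delta_2\}$ is connected through its consecutive
items. A kept component has a point farther than $\delta_3/K$ from $i$, so it contains
a whole tail. Thus at most one component is kept on each side. A left one contains
$1$, and a right one contains $n$. Moreover, every $k$ with $|k-i|\ge K\delta_3$ lies
in a kept component.

The item $\lfloor n/2\rfloor$ has two kept components of size $n/2-o(n)$, so
$c=n/2+o(n)$. Number the positions so that $L_c$ is to the left of $c$. We check the
orientation of each $i\ne c$.
\begin{itemize}
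\item If $i$ has only one kept component, then $i$ is within $K\delta_3$ of an end,
and the component lies on the other side. We have $i\in L_c$ exactly when that end is
$1$.
\item If $i$ has two and $B_i$ is the left one, then $1\in B_i\cap L_c$ and
$n\in B_i'\cap R_c$.
\item If $i$ has two and $B_i$ is the right one, then $B_i\cap L_c=\emptyset$ when
$i>c$, and $B_i'\cap R_c=\emptyset$ when $i<c$.
\end{itemize}
In each case $L_i$ is to the left of $i$ and $R_i$ to its right. So all declarations
are correct, and all pairs with $|i-j|\ge K\delta_3$ are decided.

\paragraph{Re-evaluation.}
Let $i,j$ be undecided, so that $|i-j|<K\delta_3$. By (a) and~\eqref{eq:K},
$D_{ip}<\delta_1$, and hence $|p-i|<K\delta_1$. If $D^S_{pk}\ge\delta_4$, then
$|k-p|>\delta_4/K\ge3K\delta_3$, so $k$ has already been placed with respect to both
$i$ and $j$. Therefore
\[
L=\{k\in S:\ k<p,\ D^S_{pk}\ge\delta_4\},\qquad
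R=\{k\in S:\ k>p,\ D^S_{pk}\ge\delta_4\}.
\]
For fixed $S$ and $p$, the sets on the right-hand sides depend only on the entries in
$S\times S$. For fixed $i,j\notin S$, the sum of $E_{ik}-E_{jk}$ over either set is
then sub-Gaussian with variance proxy $2|S|\le n$. Take a union bound over the at most
$6n^3$ choices of $S$, $p$, $i$, $j$ and the side. Except with probability
$12n^{3-25/2}\le n^{-3}$, the noise in every $T_L$ and $T_R$ is smaller than
$5\sigma\sqrt{n\log n}$ in absolute value.

Suppose that $i<j$; the other case only changes the signs. The noiseless parts of
$T_L$ and $T_R$ are sums of nonnegative terms, by~\eqref{eq:rob}, so the pair is never
declared in the wrong order. By~\eqref{eq:K}, the set $L$ contains every $k\in S$
below $i-n/32$, and $R$ contains every $k\in S$ above $j+n/32$. By~\eqref{eq:sep} and
(c), one of the two noiseless parts is at least
$(\theta\alpha-o(1))(j-i)\ge\alpha(j-i)/4$. The pair is thus decided whenever
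$j-i\ge40(\sigma/\alpha)\sqrt{n\log n}$. The total failure probability is at most
$2n^{-3}\le n^{-2}$, and Lemma~\ref{lem:count} concludes the proof. \qed

\end{document}
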